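\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\dM}{\underline{d}_M}
\newcommand{\DI}{\mathrm{DI}}

\begin{document}

\title{Optimal Codes for Deterministic Identification over Insertion--Deletion Channels: Capacity without Synchronisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
Deterministic identification (DI) codes let a receiver check whether a particular message was sent, and they can be far larger than transmission codes. The known capacity-achieving constructions need to know which output symbol belongs to which input letter. In this paper we determine DI capacities when this alignment is destroyed by random deletions and insertions. For the binary deletion channel, whose Shannon capacity is unknown, the DI capacity is exactly one bit per letter at every deletion probability below one. More generally, deletions and insertions leave the DI capacity of every discrete memoryless channel unchanged, and the Gaussian, Poisson and Bernoulli channels keep their linearithmic capacity $\frac12$. Finally, for an arbitrary channel with finite output, subject to both deletions and insertions of arbitrary symbols, the linearithmic capacity is half the lower Minkowski dimension of the set of output distributions. This can be strictly less than the capacity with synchronisation. The codes combine the layered projection tests of Colomer, Deppe, Boche and Winter with an approximate inverse of the synchronisation errors.
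\end{abstract}

\section{Introduction}
\subsection{Motivation and Background}
In the identification problem of Ahlswede and Dueck \cite{AD}, the receiver does not reconstruct the message. It chooses a candidate and decides whether that candidate was sent. If the encoder may not randomise, one speaks of \emph{deterministic identification (DI)} \cite{AC}. Over a discrete memoryless channel (DMC), the number $N$ of messages then grows exponentially in the block length $n$, and the capacity is the logarithm of the number of distinct rows of the channel matrix \cite{AC,SPBD}.

Continuous inputs allow \emph{linearithmic} growth, $\log N\sim\dot R\,n\log n$ \cite{SPBD}. For a memoryless channel $W$ with finite output, Colomer, Deppe, Boche and Winter \cite{CDBW-dim} proved
\begin{equation}\label{eq:known}
\tfrac14\,\dM\big(\sqrt{W(\cX)}\big)\le\dot C_{\DI}(W)\le\tfrac12\,\dM\big(\sqrt{W(\cX)}\big),
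\end{equation}
where $\dM$ is the lower Minkowski dimension and $\sqrt{W(\cX)}$ is the set of entrywise square roots of the output distributions. Building on the galaxy codes of \cite{galaxy}, the same authors showed that the Gaussian channel has capacity $\frac12$ \cite{CDBW-Gauss}. They extended this to the Bernoulli and Poisson channels in \cite{CDBW-Bern}, and Huffmann and Boche treated Gaussian noise with memory \cite{HB}.

All these decoders compare the $i$-th output symbol with the $i$-th letter of the candidate. That is impossible when symbols are lost or inserted at unknown places, as happens in DNA storage. Continuous inputs also arise there, since a composite DNA letter is a probability distribution on the four bases \cite{Anavy}. Channels with synchronisation errors have been studied since Dobrushin \cite{Dobrushin}, and even the Shannon capacity of the binary deletion channel remains unknown \cite{CR}.

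We are not aware of any earlier determination of a DI capacity for these channels. For the binary deletion channel with deletion probability $p$, the available lower bound comes from transmission codes, and so is at most $1-p$. For continuous inputs, we know of no code of superlinear size.

In this paper we settle both regimes. Let $V$ be the channel $W$ followed by random deletions and insertions. We prove the following, for all deletion and insertion probabilities below one.
\begin{itemize}
\item If $W$ is a DMC with $M$ distinct rows, then $C_{\DI}(V)=\log M$. In particular, the binary deletion channel has DI capacity $1$ (Corollary~\ref{cor:dmc}).
\item If $W$ has finite output, deletions and insertions both occur, and every symbol can be inserted, then
\begin{equation}\label{eq:main}
\dot C_{\DI}(V)=\tfrac12\,\dM\big(W(\cX)\big)
\end{equation}
(Corollary~\ref{cor:dim}). The square root in \eqref{eq:known} has disappeared.
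\item If $W$ is a Gaussian, Poisson or Bernoulli channel, then $\dot C_{\DI}(V)=\frac12$ (Corollary~\ref{cor:gauss}).
\end{itemize}

\subsection{Problem setting and preliminaries}
Let $W$ assign to each letter $x$ of an arbitrary alphabet $\cX$ a distribution $W_x$ on a finite set $\cY$. Write $W(\cX)=\{W_x:x\in\cX\}$, and let $\cY^*$ be the set of finite strings. We use a standard model of synchronisation errors, cf.~\cite{DM,HPP}.

\begin{definition}\label{def:channel}
Fix $p,q\in[0,1)$ and a distribution $\pi$ on $\cY$. In the \emph{insertion--deletion channel} $V$ built on $W$, each input letter $x$ independently produces a string as follows. First, $I$ independent symbols are drawn from $\pi$, where $\Pr(I=k)=(1-q)q^k$ for $k\ge0$. Then, with probability $1-p$, one symbol drawn from $W_x$ is appended. The receiver sees the concatenation of these strings, without separators. Its distribution on input $u\in\cX^n$ is denoted by $V_u$.
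\end{definition}

The binary deletion channel is the case where $W$ is the noiseless binary channel and $q=0$.

\begin{definition}
An $(n,N,\lambda_1,\lambda_2)$ DI code for $V$ consists of words $u_1,\dots,u_N\in\cX^n$ and sets $\cD_1,\dots,\cD_N\subset\cY^*$ such that, for all $i\ne j$,
\[
V_{u_i}(\cD_i)\ge1-\lambda_1\quad\text{and}\quad V_{u_j}(\cD_i)\le\lambda_2 .
\]
A sequence of codes is \emph{good} if both errors tend to zero.
\end{definition}

With $N(n,\lambda_1,\lambda_2)$ the largest possible size, the linear and linearithmic capacities are
\begin{align*}
C_{\DI}(V)&=\inf_{\lambda>0}\liminf_{n\to\infty}\frac{\log N(n,\lambda,\lambda)}{n},\\
\dot C_{\DI}(V)&=\inf_{\lambda>0}\liminf_{n\to\infty}\frac{\log N(n,\lambda,\lambda)}{n\log n}.
\end{align*}
Logarithms are binary. For a bounded set $E\subset\RR^D$, let $P_\epsilon(E)$ be the largest size of an $\epsilon$-separated subset. Then
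\[
\dM(E)=\liminf_{\epsilon\to0}\frac{\log P_\epsilon(E)}{\log(1/\epsilon)},
\]
whichever norm is used.

For $\phi:\cY\to\RR$, we write $\phi[x]$ for its mean under $W_x$ and $\phi[\pi]$ for its mean under $\pi$. Expectation under $V_x$ is denoted by $\EE_x$. For two words of equal length,
\[
\Delta(x,x'):=\max_{i,y}\big|W_{x_i}(y)-W_{x'_i}(y)\big|.
\]
Implied constants may depend on the channel and on parameters declared fixed, but never on $n$ or on the code word. We assume that $W$ has at least two distinct rows, since otherwise all capacities vanish.

\subsection{Intuition for the new construction}
\noindent\textbf{Layered projections.}
The idea that we take from \cite{CDBW-Gauss} is the following. Suppose that $u$ and $v$ lie on a sphere of radius $r$ with centre $c$. Their projections onto the direction of $u-c$ then differ by $\|u-v\|^2/2r$, while the noise in that direction is of order one. A single projection therefore separates $u$ from all points of the sphere at distance much more than $\sqrt r$. The remaining points are handled by a sphere of radius about $\sqrt r$, and so on. After a bounded number of layers, almost the noise level is reached.

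This argument needs only the mean and the covariance of the observation. It does not need the means to form any particular pattern, because the spheres can be found by the pigeonhole principle. We may therefore apply it to nonlinear statistics of the output.

\medskip\noindent\textbf{Approximate inversion.}
We need, for each data letter, a statistic whose mean reveals that letter. Occasional markers cut the output reliably into blocks of polylogarithmic length, but inside a block the alignment remains uncertain. So we attach a short label to each small group of letters and estimate a correlation of the form ``this label, followed at exactly this distance by this symbol''. Analytic continuation gives an approximate estimator, with variance $n^{o(1)}$.

The bias of this estimator is much larger than the resolution $n^{-1/2}$ that we aim for. However, the \emph{change} in the bias between two inputs is at most half the change in the inputs. Separated inputs thus have separated means, and this suffices for the layered construction.

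Several tools come from trace reconstruction. Generating functions and complex analysis were introduced there in \cite{DOS,NP}, and subword statistics were recovered by analytic continuation in \cite{CDLSS}. Approximate inverses obtained by duality appear in \cite{MS}, and long runs serve as markers in \cite{CGMR}. The Bernoulli channel with deletions was studied in \cite{RVV}. The trace reconstruction algorithms in these works use many independent outputs, whereas our receiver has one.

Section~\ref{sec:pre} develops the two ingredients. Section~\ref{sec:code} constructs the code, Section~\ref{sec:cap} derives the capacities, and Section~\ref{sec:concl} concludes.

\section{Preliminary results}\label{sec:pre}
\subsection{Layered codes from two moments}
The first lemma adapts the construction of \cite{CDBW-Gauss}, with the same hierarchy of radii, to an arbitrary set of means. Selecting a popular sphere goes back to Behrend \cite{Behrend}, and a related selection by entropy is used in \cite{CDBW-dim}.

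\begin{lemma}\label{lem:layers}
Let $L,k\ge1$ be integers, let $0<\delta<1$, and put $r_\ell=\delta^{1-2^{-\ell}}$. Let $\Gamma\subset c_0+[-1,1]^\nu$ be a finite set in which any two distinct points differ by at least $r_L$ in at least $k$ coordinates. Then there are a subset $\cC\subset\Gamma$ with
\begin{equation}\label{eq:layersize}
\log|\cC|\ge\log|\Gamma|-(L-1)\nu-L(k+1)\log\frac{4\nu}{\delta}
\end{equation}
and sets $\cD_u\subset\RR^\nu$, $u\in\cC$, with the following property. If a random vector $Z$ has mean $v\in\cC$ and covariance at most $S$ times the identity, then
\[
\Pr(Z\notin\cD_v)\le L\lambda,\qquad\Pr(Z\in\cD_u)\le\lambda\quad(u\ne v),
\]
where $\lambda=64S\nu/(k\delta)^2$.
\end{lemma}
\begin{proof}
Observe that $r_0=1$, $r_\ell\ge\delta$ and $r_{\ell+1}^2=\delta r_\ell$. Put $c_0(u)=c_0$. For $1\le\ell<L$, define, coordinate by coordinate,
\[
z_\ell(u)=\big\lfloor(u-c_0)/r_\ell\big\rfloor,\qquad c_\ell(u)=c_0+r_\ell z_\ell(u).
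\]
Then $\|u-c_\ell(u)\|_2^2\le\nu r_\ell^2$ for $0\le\ell<L$.

Each coordinate of $z_\ell$ takes at most $4/\delta$ values. A Hamming ball of radius $k$ therefore contains at most $(4\nu/\delta)^k$ possible vectors $z_\ell$. Colour these vectors greedily, with at most that many colours, so that distinct vectors of equal colour differ in at least $k$ coordinates.

Classify the points $u\in\Gamma$ according to
\begin{enumerate}
\item the vector $z_\ell(u)\bmod2$ and the colour of $z_\ell(u)$, for each $1\le\ell<L$;
\item the integer part of $2\|u-c_\ell(u)\|_2^2/(k\delta r_\ell)$, for each $0\le\ell<L$.
\end{enumerate}
Each integer in 2) takes at most $4\nu/\delta$ values, so the largest class $\cC$ satisfies \eqref{eq:layersize}. Let $\cD_u$ be the set of $z\in\RR^\nu$ such that
\[
\big|\langle u-c_\ell(u),z-u\rangle\big|<k\delta r_\ell/8\quad\text{for all }0\le\ell<L .
\]
The variance of $\langle u-c_\ell(u),Z\rangle$ is at most $S\nu r_\ell^2$. By Chebyshev's inequality, it deviates from its mean by $k\delta r_\ell/8$ or more with probability at most $\lambda$. The union bound gives the first error estimate.

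Now let $u\ne v$, and take the largest $\ell<L$ with $c_\ell(u)=c_\ell(v)=:c$. We claim that $u$ and $v$ differ by at least $r_{\ell+1}$ in at least $k$ coordinates. For $\ell=L-1$ this is the hypothesis. Otherwise $z_{\ell+1}(u)\ne z_{\ell+1}(v)$. These vectors have the same colour and parity, so they differ by at least $2$ in at least $k$ coordinates, which proves the claim.

Hence $\|u-v\|_2^2\ge k\delta r_\ell$, and by 2),
\begin{align*}
\langle u-c,u-v\rangle&=\tfrac12\big(\|u-v\|_2^2+\|u-c\|_2^2-\|v-c\|_2^2\big)\\
&\ge k\delta r_\ell/4 .
\end{align*}
Thus $Z\in\cD_u$ forces $|\langle u-c,Z-v\rangle|\ge k\delta r_\ell/8$, which has probability at most $\lambda$.
\end{proof}

\subsection{Inverting a gap}
Consider two input letters that are not deleted and have $g$ letters between them. Let $K(h|g)$ be the probability that exactly $h$ output symbols lie between their two symbols. These symbols come from the $g$ intermediate letters and from the insertions preceding the second letter. Therefore
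\begin{equation}\label{eq:gf}
\sum_{h\ge0}K(h|g)z^h=Q(z)\varphi(z)^g,
\end{equation}
where
\[
Q(z)=\frac{1-q}{1-qz},\qquad\varphi(z)=Q(z)\big(p+(1-p)z\big).
\]
The function $\varphi$ is non-negative and strictly increasing on $[0,1]$, with $\varphi(1)=1$. In particular,
\begin{equation}\label{eq:sum}
\sum_{g,h\ge0}K(h|g)\left(\tfrac34\right)^h=\frac{Q(3/4)}{1-\varphi(3/4)}<\infty .
\end{equation}

We show that suitable weights on output gaps select one input gap, up to a small error.

\begin{lemma}\label{lem:inverse}
There is an integer $C=C(p,q)$ such that, for all integers $t\ge1$ and $0\le g_0\le t$, there are real numbers $c(0),\dots,c(Ct)$ with $|c(h)|\le2^{Ct}$ and
\[
\sum_{g\ge0}\Big|\sum_{h=0}^{Ct}c(h)K(h|g)-\mathbf 1[g=g_0]\Big|\le2^{-t}.
\]
\end{lemma}
\begin{proof}
Put $H=Ct$, with $C$ to be chosen. By \eqref{eq:sum}, the sequences $\big(\sum_{h\le H}c(h)K(h|g)\big)_g$ with $|c(h)|\le2^H$ form a compact convex subset of $\ell_1$. Suppose that its distance from the indicator of $g_0$ exceeds $2^{-t}$. The Hahn--Banach theorem then gives a real sequence with $|a_g|\le1$ and
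\[
a_{g_0}-2^H\sum_{h\le H}|b_h|>2^{-t},\qquad b_h:=\sum_gK(h|g)a_g .
\]
Hence $a_{g_0}>2^{-t}$ and $\sum_{h\le H}|b_h|\le2^{-H}$.

Let $A(\zeta)=\sum_ga_g\zeta^g$. For $0\le z\le\frac12$, Equation~\eqref{eq:gf} gives
\begin{align*}
\big|Q(z)A(\varphi(z))\big|&=\Big|\sum_hb_hz^h\Big|\\
&\le2^{-H}+\left(\tfrac23\right)^H\sum_{h>H}|b_h|\left(\tfrac34\right)^h .
\end{align*}
Since $Q(z)\ge1-q$, it follows from \eqref{eq:sum} that $|A|\le\epsilon:=C_1(2/3)^H$ on the segment $J=[\varphi(0),\varphi(\frac12)]$. Here $C_1$ depends only on $p,q$, and we take $C$ large enough that $\epsilon\le1$.

Fix $\varphi(\frac12)<\rho<\rho'<1$. On the circle $|\zeta|=\rho'$ we have $|A|\le1/(1-\rho')$. Let $\omega(\zeta)$ be the harmonic measure of $J$ in the slit disc $\{|\zeta|<\rho'\}\setminus J$. The two-constants theorem \cite[Sec.~4.3]{Ransford} states that
\[
|A(\zeta)|\le\epsilon^{\omega(\zeta)}(1-\rho')^{-(1-\omega(\zeta))}.
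\]
As $J$ is a non-degenerate segment, $\omega$ has a positive minimum $\omega_0$ on $|\zeta|=\rho$. Cauchy's estimate on this circle yields
\[
|a_{g_0}|\le\frac{\rho^{-t}}{1-\rho'}\Big(C_1\left(\tfrac23\right)^{Ct}\Big)^{\omega_0}.
\]
For large $C$ this is at most $2^{-t}$ for every $t\ge1$, a contradiction.
\end{proof}

\subsection{Estimating correlations of the input}
\begin{definition}
A function $T:\cY^*\to\RR$ is a \emph{local statistic} of range $H$ and weight $M$ if
\[
T(y_1\dots y_\ell)=\sum_{\substack{1\le j\le j'\le\ell\\ j'-j<H}}\tau(y_j\dots y_{j'})
\]
for some function $\tau$ on strings with $|\tau|\le M$.
\end{definition}

\begin{proposition}\label{prop:corr}
Fix $C_0\ge1$. Let $\psi_1,\dots,\psi_s:\cY\to[-C_0,C_0]$ satisfy $\psi_a[\pi]=0$. Let $t\ge1$ and $g_1,\dots,g_{s-1}\in\{0,\dots,t\}$. For $x\in\cX^b$, put
\[
G(x)=\sum\prod_{a=1}^s\psi_a[x_{i_a}],
\]
where the sum is over all $1\le i_1<\dots<i_s\le b$ with $i_{a+1}-i_a-1=g_a$ for every $a<s$. Then there is a local statistic $T$ of range $O(st)$ and weight $2^{O(st)}$ such that, for all $x,x'\in\cX^b$,
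\[
\big|\EE_xT-\EE_{x'}T-G(x)+G(x')\big|\le b\,2^{O(s)-t}\Delta(x,x').
\]
\end{proposition}
\begin{proof}
Let $c_a$ be given by Lemma~\ref{lem:inverse} for the gap $g_a$, extended by zero, and put $e_a(g)=\sum_hc_a(h)K(h|g)$. Define
\[
T(y)=\frac1{(1-p)^s}\sum_{j_1<\dots<j_s}\prod_{a\le s}\psi_a(y_{j_a})\prod_{a<s}c_a(j_{a+1}-j_a-1).
\]
Grouping the terms by $(j_1,j_s)$ shows that $T$ has the stated range and weight.

Conditionally on the pattern of insertions and deletions, the output symbols are independent. Since $\psi_a[\pi]=0$, each term that uses an inserted symbol has conditional mean zero. The other terms correspond to input positions $i_1<\dots<i_s$ that all escape deletion, which happens with probability $(1-p)^s$. Given this event, the $s-1$ output gaps are independent, with laws $K(\cdot|i_{a+1}-i_a-1)$. Hence
\[
\EE_xT=\sum_{i_1<\dots<i_s}\prod_{a\le s}\psi_a[x_{i_a}]\prod_{a<s}e_a(i_{a+1}-i_a-1).
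\]

The function $G$ has the same form, with each $e_a$ replaced by the indicator of $g_a$. As functions of the gaps, the two product kernels have $\ell_1$ distance at most $(1+2^{-t})^{s-1}-1\le2^{s-t}$. There are at most $b$ choices of $i_1$. Finally, replacing $x$ by $x'$ changes each product $\prod_a\psi_a[x_{i_a}]$ by at most $sC_0^s|\cY|\Delta(x,x')$. Multiplying these three bounds completes the proof.
\end{proof}

\section{Identification without synchronisation}\label{sec:code}
We now construct the code. Throughout this section, $n$ is sufficiently large and $\cA\subset\cX$ is a finite set of \emph{data letters}, which may depend on $n$. The parameters are
\begin{align*}
w&=\lceil\log^{1/4}n\rceil,&\Lambda&=\log^3n,\\
B&=\lceil\log^4n\rceil,&F&=\lceil\log^5n\rceil .
\end{align*}

\subsection{Pilots, frames and markers}
Fix two letters $x^\circ,x^\bullet$ and a symbol $y_0$ with $W_{x^\circ}(y_0)\ne W_{x^\bullet}(y_0)$. Let the \emph{pilot letters} $\zero$ and $\one$ minimise and maximise $W_x(y_0)$ over $\cA\cup\{x^\circ,x^\bullet\}$. Put
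\[
f(y)=\frac{\mathbf 1[y=y_0]-W_\zero(y_0)}{W_\one(y_0)-W_\zero(y_0)}.
\]
Then $f$ is bounded independently of $n$ and $\cA$. Moreover $f[\zero]=0$, $f[\one]=1$, and $0\le f[x]\le1$ for $x\in\cA$.

\medskip\noindent\textbf{Encoding:}
A \emph{frame} with label $\beta\in\{\zero,\one\}^w$ is a word
\[
\zero\;\one^{w+1}\;\zero\;\beta\;\zero\;\;d_1\,\zero\;\;d_2\,\zero\;\cdots\;d_w\,\zero,\qquad d_1,\dots,d_w\in\cA^w .
\]
It has length $t=w^2+3w+4$ and carries $w^2$ data letters. A \emph{payload} consists of $F$ frames with fixed, distinct labels; this is possible because $F\le2^w$. A \emph{marker} is the word $\one^B\zero^B$.

The transmitted word alternates $m+1$ markers with $m$ payloads, where $m$ is as large as possible. It is then padded with letters $\zero$ to length $n$. The number of data positions is
\begin{equation}\label{eq:data}
n'=mFw^2=\big(1-O(1/w)\big)n .
\end{equation}
A payload together with its two adjacent markers is called a \emph{block}. Its length is $b=Ft+4B=O(\log^6n)$.

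\subsection{Locating the markers}
Call each run $\one^B$ of a marker an \emph{ascending section}, and each maximal stretch outside these runs a \emph{descending section}. In a descending section, any $w+2$ consecutive letters include a $\zero$.

Put $\varepsilon=(1-p)/(2w+4)$. Give each output symbol the \emph{score} $f(y)-\kappa$, where $\kappa$ is chosen so that the string produced by a letter $x$ has expected total score
\begin{equation}\label{eq:drift}
\frac{q}{1-q}\big(f[\pi]-\kappa\big)+(1-p)\big(f[x]-\kappa\big)=(1-p)\big(f[x]-1\big)+\varepsilon .
\end{equation}
The term $f[x]$ cancels from this equation, which has a solution $\kappa=O(1)$.

Let $\Sigma(j)$ be the total score of the first $j$ output symbols. We regard $j$ as the boundary after the $j$-th symbol. Call $j$ a \emph{peak} if there are $i<j<i'$ such that $j$ is the first maximiser of $\Sigma$ on $[i,i']$ and
\[
\Sigma(j)\ge\Sigma(i)+\Lambda,\qquad\Sigma(j)\ge\Sigma(i')+\Lambda .
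\]
The receiver can compute the peaks.

For each marker, define its \emph{cut} to be the first maximiser of $\Sigma$ over the output of that marker, including both end boundaries. The position of the cut within this output is a function of this output alone. In particular, it is not influenced by the data.

\begin{lemma}\label{lem:peaks}
For each transmitted word there is an event $\cE$, of probability $1-o(1)$ uniformly in the word, on which the peaks are exactly the $m+1$ cuts. On $\cE$, each cut is $\Omega(\Lambda)$ symbols away from both ends of its marker's output.
\end{lemma}
\begin{proof}
Let $X_i$ be the total score produced by the $i$-th letter. These variables are independent and have uniformly exponential tails. So there is a constant $C_2$ with $\EE e^{\theta(X_i-\EE X_i)}\le e^{C_2\theta^2}$ for all sufficiently small $|\theta|$.

By \eqref{eq:drift}, any $\ell$ consecutive letters of a descending section have expected score at most $1-\ell\varepsilon$. In an ascending section the expected score is $\ell\varepsilon$. Take $\theta=\varepsilon/(2C_2)$. In the descending case, Markov's inequality gives
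\[
\Pr\Big(\sum X_i\ge\frac\Lambda2-\frac{\ell\varepsilon}2\Big)\le e^{\theta(1-\Lambda/2)}=e^{-\Omega(\Lambda/w)}.
\]
In the ascending case the same bound holds for $-\sum X_i$.

Let $\cE$ be the event that none of these at most $n^2$ deviations occurs, and that no letter produces more than $\log^2n$ symbols. It has probability $1-o(1)$. Since $\log^2n=o(\Lambda)$ and $\Lambda=o(B\varepsilon)$, the following hold on $\cE$.
\begin{enumerate}
\item[(i)] Within the output of a descending section, $\Sigma$ never rises by $\Lambda$ or more.
\item[(ii)] Within the output of an ascending section, $\Sigma$ never falls by $\Lambda$ or more.
\item[(iii)] In each marker, the run $\one^B$ has score at least $2\Lambda$ and the run $\zero^B$ has score at most $-2\Lambda$.
\end{enumerate}
By (iii), each cut is a peak. As the scores are bounded, (iii) also gives the distance claim.

Conversely, let $j$ be a peak, with witnesses $i,i'$. Consider the last marker whose output begins at or before $j$. Let its two runs produce the intervals $[j_0,j_1]$ and $[j_1,j_2]$, and let $j^*$ be its cut.

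Suppose that $j>j_2$. Then (i) forces $i<j_1$, so that $j_1\in[i,j]$. But (i) and (iii) give $\Sigma(j)<\Sigma(j_2)+\Lambda<\Sigma(j_1)$, contradicting the maximality of $j$. Hence $j\in[j_0,j_2]$.

If $j^*\in[i,i']$, then $j=j^*$, because each is a first maximiser on an interval containing the other. Otherwise $j^*<i<j$ or $j<i'<j^*$. In both cases $[j_0,j_2]$ contains three indices such that $\Sigma$ at the middle one is at least $\Lambda$ below its values at the other two. If the middle index is at most $j_1$, this contradicts (ii). If not, it contradicts (i).
\end{proof}

\subsection{Reading the data letters}
\begin{lemma}\label{lem:read}
For each data position $i$ of a block and each $y\in\cY$, there is a local statistic $T_{i,y}$ of range $O(w^3)$ and weight $2^{O(w^3)}$ such that, for any two blocks $x,x'$,
\[
\big|\EE_xT_{i,y}-\EE_{x'}T_{i,y}-W_{x_i}(y)+W_{x_i'}(y)\big|\le\tfrac12\Delta(x,x').
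\]
\end{lemma}
\begin{proof}
Let the frame containing $i$ start at position $i_0$ and have label $\beta$. Put $s=2w+4$. For $1\le a<s$, set $o_a=a-1$, and let $\phi_a$ be $f$ or $1-f$ according as the $a$-th letter of $\zero\one^{w+1}\zero\beta$ is $\one$ or $\zero$. Set $o_s=i-i_0<t$, and let $\phi_s$ be the indicator of $y$. We claim that every block $x$ satisfies
\begin{equation}\label{eq:exact}
\sum_{j=1}^{b-o_s}\prod_{a=1}^s\phi_a[x_{j+o_a}]=W_{x_i}(y).
\end{equation}

Indeed, as $f[\zero]=0$, a term vanishes unless positions $j+1,\dots,j+w+1$ contain no $\zero$. These positions must then form the run $\one^{w+1}$ of a frame, or lie inside the run $\one^B$ of a marker. In the second case, position $j$ or $j+w+2$ also carries a $\one$, and its factor $1-f[\one]$ vanishes. In the first case, the factors on the label vanish unless the label is $\beta$. Only $j=i_0$ remains, and its term is $W_{x_i}(y)$.

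Write $\phi_a=\phi_a[\pi]+\psi_a$, so that $\psi_a[\pi]=0$, and expand the product in \eqref{eq:exact}. Each set $J\subset\{1,\dots,s\}$ contributes
\[
\gamma_J\sum_{j=1}^{b-o_s}\prod_{a\in J}\psi_a[x_{j+o_a}],\qquad\gamma_J:=\prod_{a\notin J}\phi_a[\pi],
\]
where $|\gamma_J|\le2^{O(s)}$. For $J=\emptyset$ this is a constant.

For $J\ne\emptyset$, extend the sum to all integers $j$ for which the positions $j+o_a$, $a\in J$, lie in the block. The result is a correlation $G_J(x)$ as in Proposition~\ref{prop:corr}. The added terms involve only the first $t$ or the last $t$ letters of the block, which belong to the markers. Consequently
\[
W_{x_i}(y)=\text{const}+\sum_{J\ne\emptyset}\gamma_JG_J(x),
\]
with a constant that does not depend on the data.

Let $T_J$ be the statistic of Proposition~\ref{prop:corr} for $G_J$, and put $T_{i,y}=\sum_{J\ne\emptyset}\gamma_JT_J$. Since $st=O(w^3)$, the range and weight are as claimed. The error is at most $b\,2^{O(s)-t}\Delta(x,x')$. The factor in front of $\Delta$ is $2^{O(w)-w^2}$, because $\log b=O(w)$, and so is at most $\frac12$.
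\end{proof}

\subsection{Capacity-achieving code construction}
\noindent\textbf{Decoding:}
The receiver computes the peaks, and rejects if there are not exactly $m+1$. Otherwise it evaluates all the statistics $T_{i,y}$ on each of the $m$ segments between consecutive peaks. This gives a vector $\hat Z\in\RR^\nu$, with $\nu=n'|\cY|$. It then applies to $\hat Z$ the test of Lemma~\ref{lem:layers} that belongs to its candidate message.

\begin{theorem}\label{thm:main}
Fix an integer $L\ge1$ and $0<\alpha<\frac12(1-2^{-L})$. For each large $n$, let $\cA_n\subset\cX$ be a non-empty set with $\|W_a-W_{a'}\|_\infty\ge n^{-\alpha}$ for all distinct $a,a'\in\cA_n$. Then there are good DI codes for $V$ with
\begin{equation}\label{eq:size}
\log N\ge\big(1-o(1)\big)\,n\log|\cA_n|-(L-1)|\cY|\,n-o(n).
\end{equation}
\end{theorem}
\begin{proof}
Use the construction above with $\cA=\cA_n$. The separation implies $\log|\cA|=O(\log n)$.

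\emph{Step 1: an idealised observation.}
Let $Y^{(j)}$ be the output produced by the $j$-th block, and let $M_j$ and $M_{j+1}$ be the outputs of its two markers. For a local statistic $T$ and a marker output $M$, let $T^-(M)$ be the sum of those terms of $T(M)$ whose substring starts before the cut. Let $T^+(M)$ be the sum of those whose substring ends after the cut. Define
\begin{equation}\label{eq:Z}
Z^{(j)}_{i,y}=T_{i,y}(Y^{(j)})-T^-_{i,y}(M_j)-T^+_{i,y}(M_{j+1}),
\end{equation}
and let $Z=(Z^{(1)},\dots,Z^{(m)})\in\RR^\nu$.

The range of $T_{i,y}$ is $O(w^3)=o(\Lambda)$. By Lemma~\ref{lem:peaks}, on $\cE$ every contributing substring of $Y^{(j)}$ that does not lie between the two cuts is contained in $M_j$ or in $M_{j+1}$. These are exactly the terms subtracted in \eqref{eq:Z}. Thus $\hat Z=Z$ on $\cE$, and we may analyse $Z$, without conditioning, at a cost of $o(1)$ in both errors.

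\emph{Step 2: the covariance.}
Each entry of $Z^{(j)}$ is bounded by $2^{O(w^3)}$ times the length of $Y^{(j)}$. That length has second moment $O(b^2)$, and there are $O(b)$ entries. Since $w^3=o(\log n)$, we obtain $\EE\|Z^{(j)}\|_2^2\le n^{o(1)}$.

The vectors $Z^{(j)}$ with $j$ even are independent, because their blocks are disjoint, and so are those with $j$ odd. Therefore the covariance of $Z$ is at most $S$ times the identity, where
\[
S=2\max_j\EE\|Z^{(j)}\|_2^2\le n^{o(1)}
\]
uniformly in the data.

\emph{Step 3: the means.}
Let $\mu(u)=\EE Z$ when the data word is $u\in\cA^{n'}$, and let $\mu^{(j)}(u)$ be its $j$-th part. The last two terms of \eqref{eq:Z} have means that do not depend on $u$. If $x,x'$ are the $j$-th blocks of two data words $u,u'$, Lemma~\ref{lem:read} therefore gives
\begin{equation}\label{eq:bilip}
\tfrac12\Delta(x,x')\le\big\|\mu^{(j)}(u)-\mu^{(j)}(u')\big\|_\infty\le\tfrac32\Delta(x,x').
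\end{equation}
For the lower bound, use the pair $(i,y)$ that attains $\Delta(x,x')$. In particular, all the means lie in a cube of side $2$. Moreover, each block in which $u$ and $u'$ differ provides a coordinate in which their means differ by at least $n^{-\alpha}/2$.

\emph{Step 4: the code.}
Choose $\gamma>0$ with $(\frac12-2\gamma)(1-2^{-L})>\alpha$, and put
\[
\delta=n^{-1/2+2\gamma},\qquad k=\lceil n^{1-\gamma}\rceil .
\]
Then $r_L\le n^{-\alpha}/2$ for large $n$. Greedy selection gives a subset of $\cA^{n'}$ with minimum Hamming distance at least $kb$ and size at least
\[
|\cA|^{n'}(n|\cA|)^{-kb}=|\cA|^{n'}2^{-o(n)}.
\]
Any two of its words differ in at least $k$ blocks. By Step 3, $\mu$ is injective on this subset, and its image $\Gamma$ satisfies the hypothesis of Lemma~\ref{lem:layers}.

Keep the data words whose means lie in the resulting set $\cC$. Equations \eqref{eq:layersize} and \eqref{eq:data} give \eqref{eq:size}. Both errors are at most $L\lambda+o(1)$, where
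\[
\lambda=\frac{64S\nu}{(k\delta)^2}\le n^{-2\gamma+o(1)}.
\]
The codes are therefore good.
\end{proof}

\section{Capacity formulas}\label{sec:cap}
\subsection{Finite input alphabets}
A single layer already attains the linear capacity.

\begin{corollary}\label{cor:dmc}
Let $W$ be a DMC with $M$ distinct rows. For all $p,q\in[0,1)$, all $\pi$, and all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,
\[
C_{\DI}(V)=\lim_{n\to\infty}\frac1n\log N(n,\lambda_1,\lambda_2)=\log M .
\]
In particular, the binary deletion channel has DI capacity $1$ for every $p<1$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $L=1$ and $\alpha=\frac18$, letting $\cA_n$ contain one letter for each distinct row. Conversely, distinct code words must have distinct output distributions, of which there are at most $M^n$.
\end{proof}

\subsection{Arbitrary input alphabets}
The first bound below is the covering converse of \cite{CDBW-dim}. The second uses the fact that an insertion followed by a deletion looks like a substitution.

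\begin{proposition}\label{prop:converse}
If $\lambda_1+\lambda_2<1$, then
\[
\liminf_{n\to\infty}\frac{\log N(n,\lambda_1,\lambda_2)}{n\log n}\le\frac12\,\dM\big(\sqrt{W(\cX)}\big).
\]
If $p,q>0$ and $\pi$ has full support, the same bound holds with $W(\cX)$ in place of $\sqrt{W(\cX)}$.
\end{proposition}
\begin{proof}
Fix $0<\epsilon<1-\lambda_1-\lambda_2$. Take a maximal $\epsilon/(2\sqrt n)$-separated subset of $\sqrt{W(\cX)}$ in the Euclidean norm, and assign to each letter a nearest point of it. Suppose that two code words $u,v$ receive the same sequence of points. Since the squared Hellinger distance is subadditive on products,
\[
\tfrac12\big\|W^n_u-W^n_v\big\|_1\le\Big(\sum_i\big\|\sqrt{W_{u_i}}-\sqrt{W_{v_i}}\big\|_2^2\Big)^{1/2}\le\epsilon .
\]
Insertions and deletions are a post-processing, so $V_u$ and $V_v$ are also within total variation distance $\epsilon$. This contradicts the error bounds. Hence $N\le P_{\epsilon/(2\sqrt n)}\big(\sqrt{W(\cX)}\big)^n$, which gives the first claim.

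For the second, consider the string produced by one letter $x$. Its length does not depend on $x$. It has length $\ell\ge1$ and ends in an inserted symbol with probability $(1-q)q^\ell p$. It has length $\ell$ and ends in a symbol from $W_x$ with probability $(1-q)q^{\ell-1}(1-p)$. Given the length $\ell$, the string therefore consists of $\ell-1$ independent symbols from $\pi$, followed by an independent symbol from
\[
W'_x=(1-\eta)W_x+\eta\pi,\qquad\eta=\frac{pq}{1-p+pq}\in(0,1).
\]
So $V$ is also a post-processing of the memoryless channel $W'$, and the first argument applies with $W'$ in place of $W$.

The entries of $W'$ are bounded away from zero, so the square root is bi-Lipschitz on $W'(\cX)$. As $W'(\cX)$ is a scaled copy of $W(\cX)$, we conclude that $\dM\big(\sqrt{W'(\cX)}\big)=\dM\big(W(\cX)\big)$.
\end{proof}

\begin{corollary}\label{cor:dim}
For every channel $W$ with finite output, all $p,q\in[0,1)$ and all $\pi$,
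\begin{equation}\label{eq:bounds}
\tfrac12\,\dM\big(W(\cX)\big)\le\dot C_{\DI}(V)\le\tfrac12\,\dM\big(\sqrt{W(\cX)}\big).
\end{equation}
If $p,q>0$ and $\pi$ has full support, then
\[
\dot C_{\DI}(V)=\tfrac12\,\dM\big(W(\cX)\big).
\]
\end{corollary}
\begin{proof}
Given $\alpha<\frac12$, choose $L$ with $\alpha<\frac12(1-2^{-L})$. Let $\cA_n$ correspond to a largest $n^{-\alpha}$-separated subset of $W(\cX)$. Theorem~\ref{thm:main} gives $\dot C_{\DI}(V)\ge\alpha\,\dM(W(\cX))$. Let $\alpha\to\frac12$ and apply Proposition~\ref{prop:converse}.
\end{proof}

The two sides of \eqref{eq:bounds} agree whenever the entries of $W$ are bounded away from zero. They also agree when $W(\cX)$ is the whole simplex, where the capacity is $(|\cY|-1)/2$. For composite DNA letters over four bases, it is thus $\frac32$ at all deletion and insertion rates.

Definition~\ref{def:channel} makes sense for infinite output alphabets too, and the standard examples follow by quantisation.

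\begin{corollary}\label{cor:gauss}
Let $W$ be the Bernoulli channel, the additive white Gaussian noise channel with a power constraint $P>0$, or the Poisson channel with a positive peak constraint. Then $\dot C_{\DI}(V)=\frac12$ for all $p,q\in[0,1)$ and all $\pi$.
\end{corollary}
\begin{proof}
The Bernoulli channel has the whole binary simplex as its image, so \eqref{eq:bounds} applies.

In the Gaussian case, restrict the letters to $[-\sqrt P,\sqrt P]$ and keep only the sign of each output symbol. In the Poisson case, record only whether each symbol is zero. Either way, we obtain an insertion--deletion channel built on a binary-output channel whose image is a non-degenerate segment. Corollary~\ref{cor:dim} gives $\dot C_{\DI}(V)\ge\frac12$.

Conversely, a test for $V$ is a randomised test for the memoryless channel. Accepting whenever it accepts with probability at least $\frac12$ makes it deterministic, and at most doubles the errors. Hence $\dot C_{\DI}(V)\le\dot C_{\DI}(W)$. The latter equals $\frac12$ for the Gaussian channel \cite{CDBW-Gauss} and for the Poisson channel \cite{CDBW-Bern}.
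\end{proof}

\subsection{When synchronisation matters}
The absence of the square root in \eqref{eq:main} can be a real loss.

\begin{proposition}\label{prop:drop}
Let $W$ be the Bernoulli channel restricted to the parameters $\{j^{-2}:j\ge1\}$, and let $\pi$ be uniform. Then $\dot C_{\DI}(V)=\frac14$ if $p=q=0$, whereas $\dot C_{\DI}(V)=\frac16$ whenever $p,q>0$.
\end{proposition}
\begin{proof}
The set $\{j^{-a}:j\ge1\}$ has Minkowski dimension $1/(1+a)$. Hence $\dM(W(\cX))=\frac13$ and $\dM\big(\sqrt{W(\cX)}\big)=\frac12$. Corollary~\ref{cor:dim} gives the second claim and the upper bound in the first.

For $p=q=0$, fix $0<\alpha<\frac12$ and put $J=\lfloor n^{\alpha/2}\rfloor$. Use the $J$ letters $j^{-2}$ with $J\le j<2J$, and the observation $Z=(JY_1,\dots,JY_n)$. Its coordinates are independent, with variances at most $1$. The possible means $J/j^2$ lie in $[0,1]$ and are separated by at least $n^{-\alpha}/4$. Select words at Hamming distance at least $k$ greedily, and apply Lemma~\ref{lem:layers} with $L$, $\delta$ and $k$ chosen as in the proofs of Corollary~\ref{cor:dim} and Theorem~\ref{thm:main}. This gives good codes with $\log N\ge n\log J-O(n)$. The rate $\alpha/2$ is therefore achievable, and we let $\alpha\to\frac12$.
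\end{proof}

\section{Conclusions}\label{sec:concl}
We have determined the DI capacity of every DMC with random deletions and insertions, including the binary deletion channel. In the linearithmic scale we have done the same for the Gaussian, Poisson and Bernoulli channels, and for every finite-output channel subject to deletions and fully supported insertions. The formulas do not depend on the values of the error rates, although the code and the block length at which it becomes useful do.

The layered tests of \cite{CDBW-Gauss} are what make this possible. They require only that different inputs give separated means, so the receiver never has to recover the alignment inside a block, or even to estimate the input without bias.

One case is not settled here. If $pq=0$ or $\pi$ lacks full support, and the two dimensions in \eqref{eq:bounds} differ, then we have only those bounds in general. Further questions are the optimal redundancy for the binary deletion channel, for which our construction gives $O(n/\log^{1/4}n)$, efficient encoding, and channels that also duplicate symbols.

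\end{document}
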